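\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\per}{Per}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[A short proof of local quasiconvexity]{A Short Proof of Local Quasiconvexity for Groups acting on Thin Small Cancellation Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Pedroza and Wise proved that a relatively finitely generated group of automorphisms of a sufficiently thin, simply-connected small cancellation complex acts cocompactly on a quasi-isometrically embedded subcomplex. We give a proof consisting of one orbit count and one application of Dehn's algorithm. It needs no bound on the lengths of the $2$-cells, and the quasi-isometry constant is explicit.
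\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group is \emph{locally quasiconvex} when all of its finitely generated subgroups are quasiconvex, or equivalently, quasi-isometrically embedded. These subgroups are then finitely presented, so the group is \emph{coherent}. McCammond and Wise devised the \emph{perimeter method} to establish such properties, and obtained results like the following \cite{MW05}.

\begin{thm}
If a finite presentation satisfies $C'(1/n)$, and no generator occurs more than $n/3$ times among its relators, then the group it presents is coherent and locally quasiconvex.
\end{thm}

Mart\'inez-Pedroza and Wise \cite{MPW11} extended the method to actions with arbitrary stabilizers, with applications to Gromov polyhedra and to one-relator products. Their later paper \cite{MPW13} treats proper cocompact actions under a different hypothesis, negative sectional curvature, using $\ell^2$-Betti numbers.

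The purpose of this note is to give a short proof of the main theorem of \cite{MPW11}. A $2$-complex is $M$-thin if at most $M$ sides of $2$-cells meet along any $1$-cell. We write $d_X$ and $d_Y$ for the path metrics of the $1$-skeleta of $X$ and $Y$. The remaining terms are defined in Sections~\ref{sec:background} and~\ref{sec:perimeter}.

\begin{thm}[Local Quasiconvexity]\label{thm:main}
Let $X$ be a simply-connected, $M$-thin, $C'(\lambda)$ complex with $6\lambda M<1$. Let $\mc H\leq\aut(X)$ be finitely generated relative to finitely many $0$-cell stabilizers. Then $\mc H$ acts cocompactly on a nonempty connected subcomplex $Y\subset X$ such that
\[
d_X(u,v)\ \leq\ d_Y(u,v)\ \leq\ \frac{M}{1-6\lambda M}\,d_X(u,v)
\]
for all $0$-cells $u,v$ of $Y$.
\end{thm}

This contains \cite[Thms 1.2 and 3.3]{MPW11}. There $X$ is also assumed to be \emph{uniformly circumscribed}, meaning that its $2$-cells have bounded boundary length, and the quasi-isometry constant is that bound.

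The proof in \cite{MPW11} has two halves. The first shows that a subcomplex without missing shells is quasi-isometrically embedded. It uses the classification of disc diagrams from \cite{MW02} and an analysis of ladders. The second shows that attaching the orbit of a missing shell lowers the perimeter. It uses the embeddedness of boundary cycles, a case division according to whether the stabilizer of the shell contains a rotation, and separate estimates for the sides gained and lost.

We keep this outline and replace both arguments. We count orbits of based, oriented boundary paths. These are permuted transitively by a dihedral group, so the symmetries of a $2$-cell cancel out of the count and no cases arise. The count shows that a boundary cycle which leaves a perimeter-minimizing subgraph $Y$ has at least $1/M$ of its length outside $Y$. When $1/M>6\lambda$, it follows that every step of Dehn's algorithm along such a cycle lowers the number of edges outside $Y$ by a definite amount, and this bounds $d_Y$ directly. The only result quoted in the proof is the textbook form of Greendlinger's lemma, which provides a single long subword.

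It is remarked in \cite[Rem.~3.4]{MPW11} that $3\lambda M<1$ suffices for actions without inversions, and this variant is the one applied there to one-relator products. Section~\ref{sec:three}, which is not needed for Theorem~\ref{thm:main}, recovers it and shows that inversions may be allowed.

\subsection*{Attribution}
The perimeter, its expression as an edge term minus a $2$-cell term, and the strategy of minimizing it are due to McCammond and Wise \cite[\S2]{MW05}. Working equivariantly inside $X$, enlarging by the orbit of one $2$-cell, and Lemma~\ref{lem:initial} come from \cite{MPW11}. The proof of Proposition~\ref{prop:qi} combines two standard devices: the derivation of a linear isoperimetric inequality from Dehn's algorithm, and the use of a distance function as a potential for edge weights, as in shortest path problems.

\section{Small cancellation background}\label{sec:background}

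Complexes and their automorphisms are combinatorial. We follow the usual convention that attaching maps of $2$-cells are immersions \cite[\S2]{MW05}. An \emph{edge} is an oriented $1$-cell, and $e^{-1}$ is the reverse of $e$. A \emph{path} $P$ is a finite sequence of consecutive edges, and $|P|$ is its length. A \emph{backtrack} is a subpath $ee^{-1}$.

\begin{defn}[Relator]
A \emph{relator} of $X$ is a closed path that runs once around the boundary cycle of a $2$-cell, from any starting point and in either direction. The set of relators is invariant under $\aut(X)$, cyclic permutation and reversal.
\end{defn}

\begin{defn}[Thinness and $C'(\lambda)$]
Let $M\geq1$ be an integer and let $\lambda>0$. The complex $X$ is \emph{$M$-thin} if each edge is the first edge of at most $M$ relators. It is $C'(\lambda)$ if $|P|<\lambda|W|$ whenever $P$ is a common initial subpath of distinct relators $W$ and $W'$.
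\end{defn}

Both conditions follow from their namesakes in \cite{MPW11}. Indeed, a side of a $2$-cell along $e$ determines exactly one relator starting with $e$, and a nontrivial common initial subpath of distinct relators is a piece.

\subsection{Greendlinger's lemma}

\begin{thm}[{\cite{Gr60}, \cite[Ch.~V, Thm 4.4]{LS}}]\label{thm:greendlinger}
Let $\mc R$ be a symmetrized subset of a free group that satisfies $C'(\lambda)$ with $\lambda\leq\frac16$. Every nonempty reduced word in the normal closure of $\mc R$ has a subword $Q$ that is an initial segment of some $W\in\mc R$ with $|Q|>(1-3\lambda)|W|$.
\end{thm}

Let $X$ be a simply-connected $C'(\lambda)$ complex with $\lambda\leq\frac16$. In the free group on the $1$-cells of $X$, the relators form a symmetrized $C'(\lambda)$ set, and its normal closure contains every closed path. So the theorem says:
\begin{equation}\label{eq:dehn}
\parbox{0.83\textwidth}{\itshape Every nontrivial closed path without backtracks has a subpath $Q$ for which there is a relator $W=QS^{-1}$ with $|S|<3\lambda|W|$.}
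\end{equation}
Here $Q$ and $S$ have the same endpoints, and $|S|<|Q|$.

\subsection{Saturated subgraphs and a quasi-isometric embedding criterion}

\begin{defn}[Saturated]
Let $X$ be $M$-thin and let $Y$ be a subgraph of $X^1$. For a path $P$, let $\out(P)$ be the number of its edges, counted with multiplicity, that do not lie in $Y$. We call $Y$ \emph{saturated} if every relator $W$ either lies in $Y$ or has $\out(W)\geq|W|/M$.
\end{defn}

\begin{prop}[Embedding Criterion]\label{prop:qi}
Let $X$ be a simply-connected, $M$-thin, $C'(\lambda)$ complex with $6\lambda M<1$, and let $K=M/(1-6\lambda M)$. If $Y$ is a connected saturated subgraph, then $d_Y(u,v)\leq K\,d_X(u,v)$ for all $0$-cells $u,v$ of $Y$.
\end{prop}

\begin{proof}
Note that $\lambda<\frac16$ and $K\geq1$. Fix $u$, and give an edge $e$ from $x$ to $y$ the \emph{cost}
\[
c(e)=\begin{cases} d_Y(u,y)-d_Y(u,x) & \text{if $e$ lies in $Y$,}\\ K & \text{otherwise.}\end{cases}
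\]
The cost of a path is the sum of the costs of its edges. An edge of $Y$ has $|c(e)|\leq1$, and the cost of a path in $Y$ depends only on its endpoints.

\emph{No closed path has negative cost.}
Suppose that $C$ is a shortest closed path with $c(C)<0$. It is nontrivial, and it has no backtracks because $c(ee^{-1})\geq0$. Take $Q$ and $W=QS^{-1}$ as in \eqref{eq:dehn}, and let $n=|W|$. If $W$ lies in $Y$, then $c(Q)=c(S)$. If not, saturation gives
\[
\out(Q)-\out(S)\ =\ \out(W)-2\out(S)\ >\ \frac nM-6\lambda n\ =\ \frac nK,
\]
and therefore
\[
c(Q)-c(S)\ \geq\ K\bigl(\out(Q)-\out(S)\bigr)-n\ >\ 0 .
\]
In both cases, replacing $Q$ by $S$ in $C$ gives a shorter closed path of negative cost, which is a contradiction.

\emph{Conclusion.}
Travel from $u$ to $v$ along a geodesic of $X$, and return along any path in $Y$. The first part costs at most $K\,d_X(u,v)$, the second costs exactly $-d_Y(u,v)$, and the total is nonnegative.
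\end{proof}

\section{Quasiconvexity and perimeter}\label{sec:perimeter}

\begin{defn}[Relative finite generation, cocompactness]
A group $\mc H\leq\aut(X)$ is \emph{finitely generated relative to finitely many $0$-cell stabilizers} if it is generated by a finite set $\Sigma$ together with the $\mc H$-stabilizers of $0$-cells $v_1,\dots,v_m$. A subgraph is \emph{$\mc H$-cocompact} if it is $\mc H$-invariant and has finitely many $\mc H$-orbits of cells. Connected subgraphs are understood to be nonempty.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main} and plan of the section]
Lemma~\ref{lem:initial} below provides a connected $\mc H$-cocompact subgraph. The perimeter of such a subgraph is a nonnegative integer, so there is one, say $Y$, of least perimeter. By Proposition~\ref{prop:saturated}, $Y$ is saturated. Proposition~\ref{prop:qi} then gives the upper bound on $d_Y$, and the lower bound holds for any subgraph.
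\end{proof}

\subsection{The initial subgraph}

\begin{lem}\label{lem:initial}
If $X$ is connected and $\mc H\leq\aut(X)$ is finitely generated relative to finitely many $0$-cell stabilizers, then $X$ has a connected $\mc H$-cocompact subgraph.
\end{lem}

\begin{proof}
Choose a $0$-cell $v_0$, and a finite connected subgraph $Z$ containing $v_0,v_1,\dots,v_m$ and $\Sigma v_0$. Each of the given generators $g$ has $gZ\cap Z\neq\emptyset$. Hence $\mc HZ$ is connected.
\end{proof}

\subsection{Perimeter minimizers are saturated}

\begin{defn}[Perimeter]
Let $X$ be $M$-thin and let $Y$ be an $\mc H$-cocompact subgraph. Let $E(Y)$ be the number of $\mc H$-orbits of (oriented) edges of $Y$, and let $F(Y)$ be the number of $\mc H$-orbits of relators lying in $Y$. Put
\[
\per(Y)=M\cdot E(Y)-F(Y).
\]
\end{defn}

Fix a representative of each orbit of edges of $Y$. Every relator in $Y$ has a translate starting with one of these, so $F(Y)\leq M\cdot E(Y)$. Thus $\per(Y)$ is a nonnegative integer.

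\begin{prop}[Saturation]\label{prop:saturated}
Let $X$ be $M$-thin and let $\mc H\leq\aut(X)$. If $Y$ has least perimeter among the connected $\mc H$-cocompact subgraphs, then $Y$ is saturated.
\end{prop}

\begin{proof}
Suppose that a relator $W$ of length $n$ has $k=\out(W)$ with $0<k<n/M$. Then $W$ meets $Y$, so the union $Y'$ of $Y$ with all $\mc H$-translates of $W$ is a connected $\mc H$-cocompact subgraph.

The dihedral group $D$ of order $2n$ acts on the relators of length $n$ by cyclic permutation and reversal. This action commutes with that of $\mc H$. So $D$ acts transitively on the set of $\mc H$-orbits
\[
\Omega=\{\mc H\delta W:\delta\in D\},
\]
and all fibres of the map $D\to\Omega$, $\delta\mapsto\mc H\delta W$, have the same size. For exactly $2k$ of the $2n$ elements $\delta$, the first edge of $\delta W$ is outside $Y$. As $Y$ is $\mc H$-invariant, this property depends only on the orbit $\mc H\delta W$. It therefore holds for exactly $\frac kn|\Omega|$ members of $\Omega$.

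Every edge of $Y'$ outside $Y$ is the first edge of a relator in one of those members, so $E(Y')\leq E(Y)+\frac kn|\Omega|$. Every member of $\Omega$ consists of relators that lie in $Y'$ but not in $Y$, so $F(Y')\geq F(Y)+|\Omega|$. Hence
\[
\per(Y')-\per(Y)\ \leq\ \Bigl(\frac{Mk}{n}-1\Bigr)|\Omega|\ <\ 0,
\]
contrary to the choice of $Y$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Application to the weaker hypothesis $3\lambda M\leq1$}\label{sec:three}

The construction of $Y$ in Section~\ref{sec:perimeter} used neither small cancellation nor any assumption about inversions. A stronger form of Greendlinger's lemma shows that the same $Y$ works in a wider range.

\begin{thm}\label{thm:three}
Theorem~\ref{thm:main} remains true with $3\lambda M\leq1$ in place of $6\lambda M<1$, and with the constant $3M$ in place of $M/(1-6\lambda M)$.
\end{thm}

Call a path $Q$ \emph{$\alpha$-outer} if there is a relator $W=QS^{-1}$ with $|S|<\alpha|W|$.

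\begin{thm}[{\cite[Thm 9.4]{MW02}; see also \cite[Ch.~V, \S4]{LS}}]\label{thm:strong}
Let $X$ be a simply-connected $C'(\lambda)$ complex with $\lambda\leq\frac16$, and let $C$ be an embedded cycle that is not the boundary cycle of a $2$-cell. Then $C$ contains three $3\lambda$-outer subpaths with disjoint interiors, or two $\lambda$-outer subpaths with disjoint interiors.
\end{thm}

In the language of \cite{MW02}, a minimal diagram for $C$ is a topological disc with at least two $2$-cells. So it has three $i$-shells with $i\leq3$, or it is a ladder with a $1$-shell at each end. The argument below is essentially the ladder argument of \cite{MPW11}, carried out one $2$-cell at a time.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $M=1$, then distinct relators have distinct first edges, so $X$ is $C'(\frac19)$ and Theorem~\ref{thm:main} gives the constant $3$. Assume $M\geq2$, and increase $\lambda$ to $\frac1{3M}\leq\frac16$. Let $Y$ be the connected, $\mc H$-cocompact, saturated subgraph of Section~\ref{sec:perimeter}. We prove $d_Y(u,v)\leq3M\,d_X(u,v)$ by induction on $d_X(u,v)$, the case $u=v$ being trivial.

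Let $P$ and $T$ be geodesics from $u$ to $v$ in $X$ and in $Y$ respectively. If $P$ is an edge of $Y$, the inequality is clear. If an interior $0$-cell of $P$ lies in $Y$, split $P$ there and apply induction. We may thus assume that $P$ meets $Y$ only at its endpoints, so that $C=PT^{-1}$ is an embedded cycle. If $C$ is a relator, saturation gives $|T|\leq|C|\leq M|P|$. So assume that it is not.

\emph{Each $3\lambda$-outer subpath $Q$ of $C$ has $u$ or $v$ in its interior.}
Let $W=QS^{-1}$ be a relator with $|S|<|W|/M$. Since $|S|<|Q|$, the path $Q$ cannot lie in the geodesic $P$. If it lay in $T$, then $\out(W)\leq|S|<|W|/M$, so saturation would put $S$ in $Y$, and $T$ could be shortened in $Y$.

\emph{Conclusion.}
Theorem~\ref{thm:strong} must therefore give two $\lambda$-outer subpaths, one of which has $u$ but not $v$ in its interior. Up to orientation it is $P_1^{-1}T_1$, where $P_1$ and $T_1$ are nontrivial initial subpaths of $P$ and $T$. Let $W=P_1^{-1}T_1S^{-1}$ be a relator of length $n$ with $|S|<\lambda n$. As $W$ does not lie in $Y$, saturation gives $|P_1|+|S|\geq3\lambda n$, and hence $|P_1|-|S|>\lambda n$. So the endpoint $u'$ of $T_1$ satisfies
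\[
d_X(u',v)\ \leq\ |S|+|P|-|P_1|\ <\ |P|-\lambda n .
\]
By induction, $d_Y(u,v)\leq|T_1|+d_Y(u',v)\leq n+3M(|P|-\lambda n)=3M|P|$.
\end{proof}

\end{document}
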